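\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs,algorithm}
\usepackage[noend]{algpseudocode}
\usepackage[colorlinks=true]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\E}{\mathbb E}
\newcommand{\pE}{\widetilde{\mathbb E}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\negl}{\mathrm{negl}}
\newcommand{\cH}{\mathcal H}

\title{Linear-Size Cliques after Random Planting in Any Graph}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In a model proposed by Feige, $cn$ randomly chosen vertices of an arbitrary $n$-vertex graph are made into a clique. Agrimonti, Bressan and d'Orsi showed how to find a clique of size $(c/3)^{O(1/c)}n$ when every vertex of the host graph misses a constant fraction of the others. They left open whether a degree assumption is necessary. We prove that it is not. A polynomial-time algorithm finds a clique of size $(c/2)^{O(1)}n$ for every host graph and every $c$. This is a constant-factor approximation for each fixed $c$, and a clique of size $n^{1-O(\varepsilon)}$ when the planted one has size $n^{1-\varepsilon}$. The proof shows that every solution of a sum-of-squares relaxation has a component that records its local agreement with the planted clique. Either this component can be rounded, or one can compute a hyperplane separating the solution from the planted clique.
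\end{abstract}

\section{Introduction}

The maximum clique problem is NP-hard to approximate within a factor $n^{1-\varepsilon}$ \cite{Has,Zuc}, and it stays hard when the optimum is linear. Given a graph with a clique on $cn$ vertices, for a small constant $c$, the classical algorithms return a clique of size $n^{\Omega(c)}$ \cite{BH,AK98}. Finding one of size $\Omega(n)$ is NP-hard for $c<1-1/\sqrt2$ \cite{KMS17,KMS18}, and hard under the Unique Games Conjecture for $c<1/2$ \cite{KR}.

Random instances are much easier. A clique planted in $G(n,1/2)$ can be recovered once its size is of order $\sqrt n$ \cite{Kuc,AKS}. Comparable results hold in sparse random graphs \cite{FO}, and in the semirandom model of Feige and Kilian, where an adversary controls everything except a random cut \cite{FK,BKS}. Another line of work replaces random edges with a spectral assumption, such as expansion or low threshold rank \cite{DF,BHK,BHSV}.

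Feige \cite{Fei} asked what can be done if nothing is assumed about the edges and only the position of the clique is random. Agrimonti, Bressan and d'Orsi \cite{ABD} gave a first answer. By sorting the vertices by degree they find a linear-size clique, provided that the host has maximum degree at most $(1-p)n$ for a constant $p>0$. They also construct hosts on which the degree ordering is essentially useless. It remained possible that such hosts, whose complements can be sparse and irregular, are as hard as the worst case. We show that no host is.

\begin{table}[h]
\centering
\begin{tabular}{lll}
\toprule
Input & Clique found & Reference\\
\midrule
any graph with a $cn$-clique, $c$ fixed & $n^{\Omega(c)}$ & \cite{BH,AK98}\\
random planting, maximum degree $\le(1-p)n$ & $(c/3)^{O(\log(2/p)/c)}\,n$ & \cite{ABD}\\
random planting, maximum degree $\le n-(2/c)^{O(1)}$ & $\Omega(c^2n)$ & this paper\\
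random planting, any host & $(c/2)^{O(1)}\,n$ & this paper\\
\bottomrule
\end{tabular}
\caption{Polynomial-time guarantees.}
\end{table}

\subsection{Results}

\begin{definition}[Random planting \cite{Fei,ABD}]
Let $G$ have $n$ vertices and let $cn$ be a positive integer. A sample $\hat G\sim\mathcal G(G,K_{cn})$ is obtained from $G$ by choosing a uniformly random set $S$ of $cn$ vertices and adding all edges inside $S$.
\end{definition}

\begin{theorem}\label{thm:main}
There are an absolute constant $C$ and a randomized polynomial-time algorithm with the following guarantee. For every $n$-vertex graph $G$ and every $c$, on input $\hat G\sim\mathcal G(G,K_{cn})$ the algorithm returns, with probability at least $0.99$, a clique of size at least
\[
(c/2)^C\cdot n .
\]
If every vertex of $G$ has at least $(2/c)^C$ non-neighbors, the size is at least $c^2n/C$.
\end{theorem}

For fixed $c$, the theorem determines the answer to Feige's question up to a constant factor. It also separates his model from the worst case assuming only $\mathsf{NP}\not\subseteq\mathsf{BPP}$. The parameter $c$ may depend on $n$, and neither $C$ nor the running time depends on $c$. The bound is therefore polynomial in $n$ for polynomially small $c$, whereas the bound of \cite{ABD} is trivial once $c\le1/\log n$.

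Some polynomial loss in $c$ is to be expected. For $G=G(n,1/2)$ and $c=n^{-1/2-\varepsilon}$, with $\varepsilon$ small, an exponent $C<2$ would produce a clique of polynomial size and refute the planted clique conjecture. Our value of $C$ is very large and we have not optimized it. The algorithm is much slower than the almost linear one of \cite{ABD}, and the clique it returns need not lie inside $S$.

\section{Techniques}

Pass to the complement, so that planting deletes the edges inside $S$ and we want an independent set. Let $x$ be the indicator of a candidate solution.

\paragraph{The planted component.} A vertex outside $S$ has about a $c$ fraction of its neighbors in $S$, and a vertex of $S$ has none. So the planted solution satisfies
\[
x_v\approx1-\tfrac1c\cdot(\text{average of $x$ over the neighbors of $v$}).
\]
This is the eigenvector equation behind the spectral algorithms of \cite{AK97,DF}. Without expansion it can have many unrelated solutions. We impose it on a sum-of-squares relaxation, in which each $x_v$ becomes a vector. The analysis knows the deleted edges, so it can evaluate the right-hand side twice: as if $v\notin S$ and as if $v\in S$. Call the results $a_v$ and $a_v+b_v$. The vector $b_v$ behaves like the event ``the solution agrees with $S$ near $v$''. It is orthogonal to $a_v$ and almost constant on neighborhoods (Section~\ref{sec:structure}).

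\paragraph{Lists.} If $b_v$ is long enough, it is an isolated eigenvector of a randomly reweighted covariance matrix of the neighbors' vectors. So it belongs to a short, computable list of \emph{labels} (Section~\ref{sec:lists}). The reweighting is a real-valued version of Fourier PCA \cite{GVX}.

\paragraph{Making $b_v$ long.} Here we use the signal identified in \cite{Kuc,ABD}, namely that planting lowers degrees. We count only neighbors of bounded degree, and obtain a test function that is biased against $S$. A solution that reproduces this bias while $b_v\approx0$ must underestimate the density of $S$ on a set that we can compute (Section~\ref{sec:raise}). This step is related to multicalibration \cite{HKRR} and to list-decoding by sum-of-squares \cite{KKK,RY}.

\paragraph{Rounding or cutting.} We select the vertices having a label nearly orthogonal to a random Gaussian vector, in the spirit of the correlated rounding used for unique games \cite{CMM}. If $b$ is almost constant along \emph{all} edges, the selected planted vertices have few neighbors, and a minimum cut finds an independent set with the same property. Otherwise Hall's theorem exhibits edges along which $b$ changes. Each kind of failure gives a polynomial that has expectation zero under the current solution and is positive at the planted one. We never verify this positivity. We give the polynomials to online gradient ascent, whose regret bound shows that most rounds cannot fail (Section~\ref{sec:clique}).

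All errors at a vertex are polynomially small in its own degree. They can therefore be summed over degree scales, with no factor depending on $n$.

\section{Preliminaries}\label{sec:prelim}

Let $H$ and $\hat H$ be the complements of $G$ and $\hat G$. Edges of $\hat H$ are called \emph{visible}, and $s$ is the indicator of $S$. The algorithm can try all values of $c$, so we assume that it knows $c$. If $c>2/3$, the vertices missed by a maximal matching of $\hat H$ form an independent set of size at least $n/3$. So let $c\le2/3$.

\paragraph{Independent planting.} Keep only a random set of $n'=\lfloor n/2\rfloor$ vertices. The probability that $S$ meets it in a given set $A$ is
\[
\frac{\Pr[\mathrm{Bin}(n-n',c)=cn-|A|]}{\Pr[\mathrm{Bin}(n,c)=cn]}=O(1)
\]
times what it would be if vertices were planted independently. At the price of constant factors in the size and in the failure probability, we assume from now on that each of $n$ vertices lies in $S$ independently with probability $c$.

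The algorithm places each vertex independently and uniformly in one of two sides, $V$ and $W$. The output will lie in $V$. We write $N(u)$ and $\hat N(u)$ for the neighbors of $u$ \emph{on the opposite side}, in $H$ and $\hat H$ respectively. For $v\in V$ put $d_v=|N(v)|$ and $\hat d_v=|\hat N(v)|$.

\paragraph{Scales and errors.} Let $\delta>0$ be a small absolute constant, and let $C_0$ be large in terms of $\delta$. Put $D_0=(C_0/c)^{2/\delta}$. We may assume $n\ge D_0$, since otherwise one vertex suffices. The \emph{scales} are the numbers $D=D_0^{2^j}\le n$ with $j\ge-1$. At scale $D$ we put $L=D^\delta$, so that $L\ge C_0/c$.

A quantity is \emph{negligible} at scale $D$ if it is at most $L^{O(1)}D^{-\Omega(1)}$, with implied constants \emph{independent of $\delta$}. We write $\negl$ for such a quantity, and $p\approx q$ if the norm of $p-q$ is negligible. For large $C_0$, the quantity $e^{-\Omega(L)}$ is negligible. The proof has finitely many steps and $\delta$ is chosen last. Thus a negligible quantity is smaller than every fixed power of $1/L$ that we use.

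Our lemmas rely on a bounded number of events per scale. Each depends only on $S$ and the two sides, and fails with probability $O(1/L)$. Since $\sum_D1/L=O(c/C_0)$, they all hold simultaneously with probability as close to $1$ as we wish. \emph{We assume that they hold, and do not repeat this in the statements.} We pass from expectations to such events by Markov's inequality without comment.

Call $v\in V$ \emph{typical} if $\bigl||N(v)\setminus S|-(1-c)d_v\bigr|\le d_v^{2/3}$. This fails with probability at most $2e^{-2d_v^{1/3}}$. So only $\negl\cdot n$ vertices with $d_v\ge D^{1/4}$ are atypical. The typical ones among them satisfy
\[
\hat d_v=(1\pm\negl)\,\bar d_v\ge d_v/4,\qquad\text{where }\bar d_v:=(1-cs_v)d_v .
\]
Also, $|N(v)\setminus S|$ is binomial with parameters $\deg_H(v)$ and $(1-c)/2$. Chernoff's bound gives
\begin{equation}\label{eq:degsum}
\sum_{v\in V:\ |N(v)\setminus S|\le y}\deg_H(v)\le ny\sqrt D\qquad\text{for }y\in\{D^3,D^4\}.
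\end{equation}

\paragraph{Pseudo-expectations.} We use Boolean variables and reduce all polynomials modulo $x^2=x$. A \emph{pseudo-expectation} is a linear functional $\pE$ on polynomials of degree at most $6$, with $\pE1=1$ and $\pE q^2\ge0$ whenever $\deg q\le3$. The form $\ip pq=\pE[pq]$ makes the polynomials of degree at most $3$, modulo null vectors, a Euclidean space $\cH$. In it $\|x_u\|\le1$. As usual we describe convex optimization and eigenvector computations in exact arithmetic. All estimates have inverse polynomial slack, so exponentially small errors do not matter.

\section{The relaxation and its planted component}\label{sec:structure}

Fix a scale $D$, and let
\[
\varphi(d)=\frac1{d+D},\qquad\varphi^*(d)=c\,\varphi(d)+(1-c)\,\varphi\Bigl(\frac d{1-c}\Bigr).
\]
An edge $vt$ of $H$, with $v\in V$ and $t\in W$, has \emph{weight} $w_{vt}=\varphi(d_v)$. The weight $\pi_u$ of a vertex is the total weight of its edges. Visible edges also have the visible weight $\varphi(\hat d_v)$, with totals $\hat\pi_u$. The edge weights sum to at most $n$, we have $\pi_v\ge1/5$ when $d_v\ge D/4$, and
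\begin{equation}\label{eq:HS}
\sum_{vt}w_{vt}^2\le\frac nD,\qquad\text{so}\qquad\sum_u\Bigl(\sum_{u'}w_{uu'}^2\Bigr)^{1/2}\le\frac{2n}{\sqrt D}.
\end{equation}
\emph{Almost all} vertices or edges means all except a set of weight $\negl\cdot n$. Vertices of weight zero are ignored.

There is a variable $x_u$ for each vertex. For $v\in V$ and $t\in W$ define
\[
r_v=\varphi(\hat d_v)\sum_{t\in\hat N(v)}\bigl(x_t-c(1-x_v)\bigr),\qquad
r_t=\sum_{v\in\hat N(t)}\bigl(\varphi^*(\hat d_v)x_v-c\,\varphi(\hat d_v)(1-x_t)\bigr).
\]
A pseudo-expectation is \emph{feasible} if it satisfies the following convex constraints.
\begin{enumerate}
\item[(R1)] $\pE[x_ux_{u'}]=0$ for every visible edge $uu'$.
\item[(R2)] $\sum_{u:\hat\pi_u>0}\pE[r_u^2]/\hat\pi_u\le nD^{-1/4}$ at every scale.
\item[(R3)] The constraints \eqref{eq:R3} of Section~\ref{sec:raise}. They involve auxiliary variables, and every Boolean $x$ has an extension satisfying them.
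\end{enumerate}
We keep the name $s$ for the extension of the planted solution.

\begin{lemma}\label{lem:feasible}
Evaluation at $s$ is feasible.
\end{lemma}
\begin{proof}
Only (R2) needs proof. By the definition of typicality,
\begin{equation}\label{eq:bar}
\E\sum_{vt\text{ visible}}\Bigl(|\varphi(\hat d_v)-\varphi(\bar d_v)|+|\varphi^*(\hat d_v)-\varphi^*(\bar d_v)|\Bigr)=O(nD^{-1/3}).
\end{equation}
If $u\in S$ then $r_u(s)=0$. If $u\notin S$, then after replacing each $\hat d_v$ by $\bar d_v$ we have $r_u(s)=\sum_{u'}w_{uu'}(s_{u'}-c)$. So \eqref{eq:HS} and \eqref{eq:bar} give $\E\sum_u|r_u(s)|=O(nD^{-1/3})$. Finally, $|r_u(s)|\le\hat\pi_u$.
\end{proof}

We now solve the equation $r_u=0$ for $x_u$, under each of the hypotheses $s_u=0$ and $s_u=1$.

\begin{definition}[Planted component]\label{def:ab}
For $i\in\{0,1\}$, $v\in V$ and $t\in W$, define vectors in $\cH$ by
\[
y_v^i=1-\frac{\sum_{t\in N(v)}(1-is_t)\,x_t}{c(1-ic)\,d_v},\qquad
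y_t^i=1-\frac{\sum_{v\in N(t)}(1-is_v)\,\varphi^*(\bar d_v)\,x_v}{c\,\pi_t^i},
\]
where $\pi_t^i=\E_S\sum_{v\in N(t)}(1-is_v)\varphi(\bar d_v)$ lies between $(1-c)\pi_t$ and $\pi_t/(1-c)$. Put $a_u=y_u^0$ and $b_u=y_u^1-y_u^0$.
\end{definition}

For $v\in V$ these vectors do not depend on the scale. On both sides they have the form
\begin{equation}\label{eq:form}
y_u^i=1-k_u^i\sum_{u'}P_{uu'}\,\xi^i_{u'},\qquad P_{uu'}=w_{uu'}/\pi_u,
\end{equation}
where the scalars $k_u^i\le3/c$ do not depend on $S$, and $\|\xi_{u'}^i\|\le3$. In particular $\|a_u\|,\|b_u\|\le L$. The vectors $\xi^i_{u'}$ can depend on $S$ in any way. The next lemma says that averaging removes this dependence. Let $\varpi(z)$ be the exponential of $z$ clipped to $[-1,1]$.

\begin{lemma}[Equidistribution]\label{lem:equi}
Let $\gamma_1,\gamma_2,\gamma_3$ be independent standard Gaussian vectors in $\cH$. Let $F_u$ be a fixed polynomial in the inner products of the $\gamma_l$ with $1,a_u,b_u$, possibly multiplied by $\varpi(\ip{\gamma_1}{a_u}/L^2)$. For every pseudo-expectation,
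\[
\E_\gamma\sum_{u'}\Bigl|\sum_{u\in N(u')}w_{uu'}(s_u-c)F_u\Bigr|\le\negl\cdot n .
\]
\end{lemma}
\begin{proof}
Treat each side separately. Clip the inner products to $[-L^2,L^2]$, which changes the expectation by $L^{O(1)}e^{-\Omega(L^2)}n$. By \eqref{eq:form}, $F_u$ is now a function of the numbers $(P\eta^1)_u,\dots,(P\eta^9)_u$, where each $\eta^l$ is a real vector indexed by the other side. This function does not depend on $S$, and its size and Lipschitz constant are $L^{O(1)}$. The entries of $\eta^l$ are Gaussian with variance at most $9$, so $\|\eta^l\|_2\le L\sqrt n$ except with probability $e^{-\Omega(L^2)}$.

Represent the absolute values by a sign vector $\eta^0$. The sum is then at most
\[
\sup_{\|\eta^l\|_2\le L\sqrt n}\ \sum_u(s_u-c)\,\pi_u\,F'_u\bigl((P\eta^0)_u,\dots,(P\eta^9)_u\bigr),
\]
where $F'_u$ is $F_u$ times its first argument clipped to $[-1,1]$. This supremum does not involve the pseudo-expectation. Symmetrize, and apply Lemma~\ref{lem:contraction} to the $L^{O(1)}$-Lipschitz functions $z\mapsto\pi_uF'_u(z/\pi_u)$. With independent signs $\epsilon_{ul}$, the expected supremum is at most
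\[
L^{O(1)}\sum_l\E\sup_{\eta^l}\sum_{u'}\eta^l_{u'}\sum_u\epsilon_{ul}w_{uu'}\le L^{O(1)}\sqrt n\Bigl(\sum w_{uu'}^2\Bigr)^{1/2}\le\frac{L^{O(1)}n}{\sqrt D}.\qedhere
\]
\end{proof}

The lemma extends to tensor-valued $F_u$ of order at most two. Indeed, such a tensor $X$ has Euclidean norm $O(\E|\ip X{\gamma_2}|)$ or $O(\E|\ip X{\gamma_2\otimes\gamma_3}|)$.

\begin{lemma}[Structure Lemma]\label{lem:structure}
For every feasible $\pE$:
\begin{enumerate}
\item[(a)] almost all $u$ satisfy $x_u\approx a_u+s_ub_u$, $\ \ip{a_u}{b_u}\approx0$ and $\|b_u\|^2\approx\ip{b_u}1$, and hence $\|b_u\|\le1+\negl$;
\item[(b)] almost all edges $vt$ satisfy $b_v\approx b_t$.
\end{enumerate}
\end{lemma}
\begin{proof}
By (R2) and Cauchy--Schwarz, $\sum_u\|r_u\|\le\negl\cdot n$. In $r_u$, replace each $\hat d_v$ by $\bar d_v$, and then replace the coefficient of $1-x_u$ by its expectation given $s_u$. By \eqref{eq:HS} and \eqref{eq:bar}, the total change is $\negl\cdot n$. What remains is $x_u-y_u^{s_u}$ times a scalar of size at least $c\pi_u/3$. This proves the first claim of (a).

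Consider the three quantities
\[
\ip{y_u^0}{1-y_u^0},\qquad\ip{y_u^1}{1-y_u^1},\qquad\ip{y_u^0}{1-y_u^1}.
\]
Since $\ip{x_u}{1-x_u}=0$, the first is negligible for almost all $u\notin S$, and the second for almost all $u\in S$. The third is negligible for almost all $u\notin S$, because $1-y_u^1$ is then a combination of variables of visible neighbors of $u$, and (R1) applies.

Let $\ell_u$ be any of the three. Then $\ell_u^2$ is the expectation over $\gamma$ of a polynomial as in Lemma~\ref{lem:equi}, so $|\sum_u\pi_u(s_u-c)\ell_u^2|\le\negl\cdot n$. As $\ell_u\approx0$ for one value of $s_u$, it follows that $\ell_u\approx0$ for almost all $u$. The rest of (a) follows by taking linear combinations.

For (b), Definition~\ref{def:ab} gives $c(1-c)b_v=\mathrm{avg}_{t\in N(v)}(s_t-c)x_t$. Substitute $x_t\approx a_t+s_tb_t$ and use the identity
\[
(s_t-c)(a_t+s_tb_t)=(s_t-c)\bigl(a_t+(1-c)b_t\bigr)+c(1-c)b_t .
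\]
By Lemma~\ref{lem:equi}, $b_v\approx\mathrm{avg}_t\,b_t$ for almost all $v$. For these $v$, part (a) gives
\[
\mathrm{avg}_t\|b_t-b_v\|^2\approx\mathrm{avg}_t\|b_t\|^2-\|b_v\|^2\approx\ip{\mathrm{avg}_t\,b_t-b_v}1\approx0.\qedhere
\]
\end{proof}

On the side $V$ the weights are bounded, which allows a union bound over all solutions. Let $m=\lceil D^{1/4}\rceil$, and let $\Gamma:\cH\to\mathbb R^m$ have independent $N(0,1/m)$ entries. For fixed vectors of norm $L^{O(1)}$, the map $\Gamma$ preserves the inner product up to a negligible error, except with probability $\exp(-D^{\Omega(1)})$. A \emph{table} assigns vectors $\tilde a_v,\tilde b_v\in\mathbb R^m$ of norm at most $2L$ to each $v\in V$ with $d_v\ge D/4$.

\begin{lemma}\label{lem:tables}
There is a family of at most $\exp(nD^{-1/5})$ tables, independent of $S$, with the following property. For every $\pE$, with probability at least $0.9$ over $\Gamma$, some table has $\tilde a_v\approx\Gamma a_v$ and $\tilde b_v\approx\Gamma b_v$ for all but $\negl\cdot n$ of these vertices.
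\end{lemma}
\begin{proof}
The rows of $P$ indexed by these vertices form a matrix of squared Frobenius norm $\sum_v1/d_v\le4n/D$. So it has at most $4n/\sqrt D$ singular values above $D^{-1/4}$. Let $U$ be spanned by the corresponding left singular vectors and the all-ones vector.

In \eqref{eq:form} the scalar $k_v^i$ does not depend on $v$. Hence the tuple $(y_v^i)_v$ is within squared distance $L^{O(1)}n/\sqrt D$ of $U\otimes\cH$. With the stated probability, its image under $\Gamma$ is equally close to the ball of radius $L^2\sqrt n$ in $U\otimes\mathbb R^m$. That ball has a $\sqrt{n/D}$-net of size $\exp(O(nD^{-1/4}\log D))$. Take one net point for each $i$, form the corresponding entries, and project each entry onto the ball of radius $2L$.
\end{proof}

Let $E_D$ be the set of edges $uv$ of $H$ inside $V$ with $D\le\min(d_u,d_v)\le D^3$. Define $E_D^+$ in the same way with $D/4\le\min(d_u,d_v)\le D^4$. By \eqref{eq:degsum}, $|E_D^+|\le nD^5$.

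Fix two linear functions $\ell_1,\ell_2$, with bounded coefficients, of the inner products among $a_u,b_u,a_v,b_v$. Call the ordered edge $(u,v)$ \emph{$\theta$-marked} if $|\ell_1|,|\ell_2|\ge\theta$. Its \emph{pattern} is $(s_u,s_v)$.

\begin{lemma}\label{lem:matching}
There is a negligible $\varepsilon_0$ such that the following holds for each fixed $\theta$, each $E\in\{E_D,E_D^+\}$ and every $\pE$. Suppose that the $(\theta+\varepsilon_0)$-marked edges of $E$ contain a matching of size $\nu$. Then for each pattern other than $(1,1)$, the $\theta$-marked edges of $E$ with that pattern contain a matching of size $c\nu/9-\negl\cdot n$.
\end{lemma}
\begin{proof}
For each table, fix a maximum matching among the edges that are $(\theta+\varepsilon_0/2)$-marked according to the table. It does not depend on $S$. Its edges have the given pattern independently, each with probability at least $c/9$. By Hoeffding's inequality and a union bound, for all tables the number of such edges is within $nD^{-1/20}$ of its mean.

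Given $\pE$, choose $\Gamma$ and a table that approximate all the relevant inner products, except at $\negl\cdot n$ vertices and $\negl\cdot n$ edges. This is possible because $|E|\le nD^5$. Take $\varepsilon_0/2$ to exceed the resulting error in $\ell_1$ and $\ell_2$. Passing to the table and back then loses only $\negl\cdot n$ edges of a matching.
\end{proof}

\begin{corollary}\label{cor:sound}
For every feasible $\pE$, there is a set of $\negl\cdot n$ vertices such that $\ip{b_u}{a_v}\approx0$ for every ordered edge $(u,v)$ of $E_D^+$ avoiding it.
\end{corollary}
\begin{proof}
For $i\in\{0,1\}$ take $\ell_1=\ell_2=\ip{y_u^i}{y_v^0}$. An edge of pattern $(i,0)$ is visible. By (R1) it has $\ell_1\approx0$, unless an endpoint is exceptional in Lemma~\ref{lem:structure}(a). Apply Lemma~\ref{lem:matching} with a suitable negligible $\theta$. It shows that the marked edges of all patterns have matching number $\negl\cdot n$. Remove the endpoints of a maximal matching, and subtract the cases $i=1$ and $i=0$.
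\end{proof}

\section{Local lists}\label{sec:lists}

Fix a scale $D$ and a feasible $\pE$. Let $\eta$ be a fixed power of $1/L$, to be chosen in Section~\ref{sec:clique}. Draw a standard Gaussian vector $\gamma\in\cH$. For $v\in V$, let $\mu_v$ be the distribution on $\hat N(v)$ proportional to $\varpi(\ip\gamma{x_t}/L^2)$. Let $\bar x$ and $\Sigma_v$ be the mean and the covariance operator of $x_t$ under $\mu_v$.

The \emph{labels} of $v$ are the members $\beta$ of an orthonormal eigenbasis of $\Sigma_v$ whose eigenvalue $\sigma_\beta$ is at least $(\eta/L)^2$. We orient them so that $\ip\beta1\ge0$. There are at most $(L/\eta)^2$ labels. Each is represented by the linear polynomial
\[
\beta=\frac1{\sigma_\beta}\sum_{t\in\hat N(v)}\mu_v(t)\,\ip{x_t-\bar x}\beta\,x_t ,
\]
so it has a value $\beta(s)$ at the planted solution. We always have $|\beta(s)|\le L^{O(1)}$, and $\beta(s)=0$ if $v\in S$. Write $\bar b_v=b_v/\|b_v\|$.

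\begin{lemma}\label{lem:labels}
The following holds for all $v\in V\setminus S$, except for a set whose expected weight over $\gamma$ is $\negl\cdot n$. All labels of $v$ have $\beta(s)\approx0$, apart from at most one \emph{true} label. A true label satisfies $\beta\approx\bar b_v$ and $\beta(s)\approx1/\|b_v\|$. It exists if $\|b_v\|\ge\eta/2$, and only if $\|b_v\|\ge\eta/L$.
\end{lemma}
\begin{proof}
Put $b=b_v$, $z=\ip\gamma b/L^2$ and $\varpi_t=\varpi(\ip\gamma{a_t}/L^2)$. By Lemma~\ref{lem:structure}, all but a negligible fraction of $t\in N(v)$ have $x_t\approx a_t+s_tb$ and $\ip{a_t}b\approx0$. Clipping occurs with probability $e^{-\Omega(L^2)}$. So, up to a negligible error, $\mu_v(t)$ is proportional to $\varpi_te^{s_tz}$.

By Lemma~\ref{lem:equi}, the average of $(s_t-c)\varpi_ta_t^{\otimes k}$ over $N(v)$ is negligible for $k=0,1,2$. Hence under $\mu_v$ the bit $s_t$ has mean approximately $c'=ce^z/(1-c+ce^z)$, and the first two moments of $a_t$ essentially do not depend on $s_t$. Let $\chi=c'(1-c')$, and let $A$ be the covariance of $a_t$ under the weights $\varpi_t$. Then
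\[
\Sigma_v\approx A+\chi\,bb^{\mathsf T},\qquad Ab\approx0,\qquad
\beta(s)=\frac{\ip\beta{\mathrm{Cov}_{\mu_v}(x_t,s_t)}}{\sigma_\beta}\approx\frac{\chi\ip\beta b}{\sigma_\beta}.
\]
If $\|b\|<\eta/L$, then $\chi\|b\|^2\le\sigma_\beta/4$ for every label. Since $\Sigma_vb\approx\chi\|b\|^2b$, we get $\ip\beta b\approx0$, and so $\beta(s)\approx0$.

Suppose now that $\|b\|\ge\eta/L$. Replace each $a_t$ by its projection onto $b^\perp$. This changes $A$ negligibly, and makes it independent of $z$. Let $\varepsilon$ be a negligible bound on the error in the formula for $\Sigma_v$. For $|z|\le1$ we have $\chi\ge c/9$, so $\chi\|b\|^2\ge L^{-O(1)}$. The operator $A$ has trace at most $L^2$, so only $L^{O(1)}$ of its eigenvalues are that large.

The variable $z$ has density at most $L^{O(1)}$, and $\chi=1/(4\cosh^2((z+z_0)/2))$ with $z_0=\ln(c/(1-c))$. This function is monotone on each side of $-z_0$. Its derivative has size $\Omega(c\varepsilon^{1/4})$ when $|z|\le1$ and $|z+z_0|\ge\varepsilon^{1/4}$. So, except with negligible probability, $\chi\|b\|^2$ is at distance at least $\sqrt\varepsilon$ from the spectrum of $A$.

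By the Weyl and Davis--Kahan inequalities, one eigenvector of $\Sigma_v$ is then within $O(\sqrt\varepsilon)$ of $\pm\bar b_v$ and has eigenvalue $\approx\chi\|b\|^2$. All the others have $\ip\beta b\approx0$. The sign is $+$ because $\ip{\bar b_v}1\approx\|b\|$. The formula for $\beta(s)$ gives the stated values. If $\|b\|\ge\eta/2$, then $\chi\|b\|^2\ge2(\eta/L)^2$, so this eigenvector is a label.
\end{proof}

A planted vertex sees no planted neighbors, so it must borrow a list. A \emph{companion} of $v$ is sampled by choosing $t\in\hat N(v)$ uniformly, and then $v'\in\hat N(t)$ with probability proportional to $\varphi(\hat d_{v'})$.

\begin{corollary}\label{cor:companion}
For all $v\in V\cap S$ with $d_v\ge D$ and $\|b_v\|\ge\eta$, except for an expected $\negl\cdot n$ of them, the companion has a label $\beta\approx\bar b_v$ with probability at least $1/10$.
\end{corollary}
\begin{proof}
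For typical $v$, the vertex $t$ is uniform on $N(v)\setminus S$, which has at least $d_v/4$ elements. For almost all $t\notin S$, the non-planted neighbors carry visible weight $(1-c\pm\negl)\pi_t$, out of a total of at most $(1+\negl)\pi_t/(1-c)$. So $v'\notin S$ with probability at least $1/9-\negl$. By Lemmas~\ref{lem:structure}(b) and~\ref{lem:labels}, except with negligible probability such a $v'$ has $b_{v'}\approx b_t\approx b_v$ and has a true label.
\end{proof}

\section{Degree counts force a large planted component}\label{sec:raise}

Fix a scale $D\ge D_0$ and a constant integer $B\ge3$, and put $\varepsilon=L^{-B}$. In this section the weights $w,\pi,\hat\pi$, the vectors $b_t$ for $t\in W$, and the words ``almost all'' refer to the scale $\sqrt D$.

\begin{proposition}\label{prop:raise}
There is a constant $B'=B'(B)$, independent of $\delta$, with the following property. Given a feasible $\pE$, one can compute a polynomial $Q_B$ such that
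\[
\pE Q_B=0\qquad\text{and}\qquad Q_B(s)\ge\nu_B-O(\varepsilon n).
\]
Here $\nu_B$ is the maximum size of a matching of edges $pu$ of $H$ inside $V$ with $d_p\le D^3$, $d_u\ge D$ and $\|b_u\|^2<L^{-B'}$.
\end{proposition}

The degree of $u$ is not bounded above. This is what allows vertices of very different degrees to be rounded together.

\subsection{Tests}

Let $M=10^4$, let $\lambda_i=2^iMB\delta$ for $0\le i\le M$, and let $\lambda_*=100M\lambda_M$. The parameter $\lambda$ ranges over $\lambda_0,\dots,\lambda_{M-1},\lambda_*$. For each $\lambda$ define
\[
\Lambda=D^{\lambda/M},\qquad\psi(d)=\frac1d\min\Bigl(1,\frac dD\Bigr)^{\lambda},\qquad\frac{c_\lambda}{1-c_\lambda}=c(1-c)^{\lambda-2}.
\]
Thus $L^B\le\Lambda\le L^{O(1)}$. We write $\Lambda_*$ for the value at $\lambda_*$. For $t\in W$, let $\Psi_t=\sum_{v\in\hat N(t)}\psi(\hat d_v)$, and let $\mu$ be the distribution $\psi(\hat d_v)/\Psi_t$ on $\hat N(t)$. We have $\sum_t\Psi_t\le n$, and
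\begin{equation}\label{eq:junk}
\text{the vertices with $d_v<\sqrt D$ contribute at most $n\Lambda^{-M/2}$ to $\textstyle\sum_t\Psi_t$.}
\end{equation}
The function $\psi$ suppresses low degrees gently, because a sharp threshold could remove planted vertices disproportionately.

A \emph{probe} is a vertex $p\in V$ with $\hat d_p\le D^3$. A \emph{target} of $t$ is a vertex $v\in\hat N(t)$ with $\hat d_v\ge D$. The \emph{share} of $p$ at $t$ is $\hat h_p=\hat\pi_t^{-1}\sum_v1/\hat d_v$, summed over the targets visibly adjacent to $p$. A \emph{test} at $t$ is a pair $(\lambda,f)$, where $f\ge0$ is a function on $\hat N(t)$ that vanishes off the targets. We use the following tests, each with a \emph{multiplier}.
\begin{itemize}
\item \emph{Count tests.} Let $Z_v$ be the number of probes of share less than $5/\Lambda_*$ that are visibly adjacent to $v$, capped at $D^5$. For each $i<M$ take $\lambda=\lambda_i$ and $f(v)=Z_v^{2\lambda}$, with multiplier $1$.
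\item \emph{Probe tests.} For each $k\le k_*:=\lceil1/(20\lambda_M)\rceil$, $k\ge0$, divide a total multiplier of $1$ equally among the probes of share at least $1000^{-k}/(20\Lambda_*)$. The test of $p$ has $\lambda=\lambda_*$, and $f$ is the indicator of the targets visibly adjacent to $p$.
\end{itemize}
The multipliers at $t$ sum to at most $L$. We also have $1000^{k_*+1}\le L$, since $C_0$ is large.

Each test has its own Boolean variable $e$. The constraints (R3) are
\begin{equation}\label{eq:R3}
\pE\bigl[q^2e\,\bigl((c_\lambda-1/\Lambda)\,\E_\mu f-\E_\mu[fx]\bigr)\bigr]\ge0\qquad\text{for every linear polynomial $q$.}
\end{equation}
A Boolean $x$ is extended by setting $e=1$ exactly when the inner parenthesis is nonnegative. Call a test \emph{good} if
\begin{equation}\label{eq:good}
\E_\mu[fs]\le(c_\lambda-1/\Lambda)\E_\mu f,\qquad0<\E_\mu f^2\le\Lambda^{25}(\E_\mu f)^2,\qquad\Psi_t\ge\Lambda^{-25}\pi_t .
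\end{equation}
Let $\mathcal N_t=\{v\in N(t):d_v\ge D\}$, and note that $\sum_{v\in\mathcal N_t}1/d_v\le2\pi_t$. Call $t$ \emph{rich} if there is a matching of edges $pv$ of $H$ inside $V$, with $d_p\le D^3$ and $v\in\mathcal N_t$, such that $\sum1/d_v\ge\varepsilon\pi_t$.

\begin{lemma}\label{lem:tests}
For all rich $t\notin S$ outside a set of weight $O(\varepsilon n)$, there is a $\lambda$ whose good tests have total multiplier at least $\Lambda^{-2}$.
\end{lemma}
\begin{proof}
Condition on $S\cap W$. Every probe lies in $\mathcal P=\{p\in V:|N(p)\setminus S|\le D^3\}$, and every planted member of $\mathcal P$ is a probe. For $p\in\mathcal P$ let $h_p=\pi_t^{-1}\sum_v1/d_v$, summed over the $H$-neighbors $v$ of $p$ in $\mathcal N_t$.

By \eqref{eq:degsum}, \eqref{eq:junk} and typicality, we may discard weight $O(\varepsilon n)$ and assume that
\[
\pi_t\ge D^{-1/2},\qquad\pi_t\le\hat\pi_t\le5\pi_t,\qquad\Psi_t\le10\pi_t\text{ for every }\lambda,\qquad\sum_ph_p\le D^4,
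\]
and that the atypical targets have $\sum1/\hat d_v\le\negl\cdot\pi_t$. Then $\hat h_p\le4h_p+\negl$. Also, each $v\in\mathcal N_t$ has $1/d_v\le D^{-1/2}\pi_t$. Let $n_k$ be the number of $p\in\mathcal P$ with $h_p\ge1000^{-k}/\Lambda_*$. The $n_0$ vertices counted for $k=0$ are called \emph{dominant}.

\emph{Case 1: $n_0\ge L^2$.} We have $n_{k_*+1}\le D^5<\Lambda_*^{k_*+1}$. So some $k\le k_*$ has $n_{k+1}\le\Lambda_*n_k$. By Chernoff's bound, except with negligible probability two things happen. At least $cn_k/2$ of the vertices counted by $n_k$ are planted. And each of them has at least a quarter of $h_p$ on non-planted neighbors, so that $\hat h_p\ge h_p/20$.

These planted vertices all receive probe tests at level $k$, and at most $n_{k+1}$ probes do. Their total multiplier is therefore at least $c/(2\Lambda_*)\ge\Lambda_*^{-2}$. A planted probe has no visible planted neighbor, so its test has $\E_\mu[fs]=0$. Moreover $\Psi_t\E_\mu f=\hat h_p\hat\pi_t\ge\pi_t/(L\Lambda_*)$. So these tests are good.

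\emph{Case 2: $n_0<L^2$.} Let $\mathcal P'$ consist of the non-dominant $p$ with $d_p\le D^3$. These are all probes, and have share less than $5/\Lambda_*$. For $v\in\mathcal N_t$, let $\rho_v$ be its number of $H$-neighbors in $\mathcal P'$, and $\rho'_v$ the number of those that are not planted.

Give $v$ the mass $1/d_v$. The vertices with $\rho_v>D^5$ have mass at most $\pi_t/D$. At most $L^2$ edges of the matching that witnesses richness use a dominant probe. So $\mathcal N'=\{v:1\le\rho_v\le D^5\}$ has mass at least $\varepsilon\pi_t/3$. Fix $\lambda=\lambda_i$, and put
\[
Y=\sum_{v\in\mathcal N'}\rho_v^{2\lambda}/d_v\ge\varepsilon\pi_t/3,\qquad F=D^{5\lambda_M}.
\]
Every count test is bounded by $F$.

A non-planted $v\in\mathcal N'$ is a target with $\hat d_v=d_v$ and $Z_v\ge\rho_v$. A planted target has $Z_v\le\rho'_v$, unless it is visibly adjacent to a dominant probe of share less than $5/\Lambda_*$. These exceptions have $\sum1/\hat d_v\le25L^2\pi_t/\Lambda_*$. By concavity,
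\[
(\rho'_v)^{2\lambda}\le\bigl((1-c)\rho_v\bigr)^{2\lambda}\Bigl(1-2\lambda+\frac{2\lambda\rho'_v}{(1-c)\rho_v}\Bigr)=:u_v .
\]
Consider the three sums over $\mathcal N'$
\[
\sum\frac{1-s_v}{d_v},\qquad\sum\frac{(1-s_v)\rho_v^{2\lambda}}{d_v},\qquad\sum\frac{s_vu_v}{d_v}.
\]
The first has mean at least $\varepsilon\pi_t/9$. The others have means $(1-c)Y$ and $c(1-c)^{2\lambda}Y$, since $s_v$ is independent of $\rho_v'$.

Changing one bit $s_p$ changes each sum by $O(F)$ times the following amount: $1/d_p$ if $p\in\mathcal N'$, plus $\sum_v1/(d_v\rho_v)$ over the neighbors $v\in\mathcal N'$ of $p$ if $p\in\mathcal P'$. These amounts are at most $2\pi_t/\Lambda_*$ each, and they total at most $4\pi_t$. By the Efron--Stein inequality, each sum has variance $O(F^2\pi_t^2/\Lambda_*)$. So each is within $F\Lambda_*^{-1/4}\pi_t\le\varepsilon^{20}\pi_t$ of its mean, except with probability $O(\Lambda_*^{-1/2})$. The vertices $t$ for which this fails have expected weight $O(\varepsilon n/L)$, and we discard them.

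Recall that $\hat d_v=(1\pm\negl)(1-c)d_v$ for typical planted targets. We obtain
\[
\Psi_t\,\E_\mu[fs]\le c(1-c)^{2\lambda-1}Y+\varepsilon^{10}\pi_t,\qquad\Psi_t\,\E_\mu[f(1-s)]\ge(1-c)Y-\varepsilon^{10}\pi_t .
\]
The ratio of the left-hand sides is at most $(1-\lambda c/2)\,c_\lambda/(1-c_\lambda)$. Hence $\E_\mu[fs]/\E_\mu f\le c_\lambda-\lambda c^2/100\le c_\lambda-1/\Lambda$. Thus every count test satisfies the first condition of \eqref{eq:good}.

The targets with $Z_v\ge1$ have $\sum1/\hat d_v\ge\varepsilon\pi_t/10$, which gives the third condition. Normalize the weights $1/\hat d_v$ on these targets to a probability distribution. Under it, the power means of $Z$ of orders $2\lambda_0,\dots,2\lambda_M$ are nondecreasing and lie in $[1,D^5]$. So for some $i<M$, the mean of order $4\lambda_i$ is at most $D^{5/M}$ times the mean of order $2\lambda_i$. For this $i$,
\[
\frac{\E_\mu f^2}{(\E_\mu f)^2}\le\frac{D^{20\lambda_i/M}}{\mu(f>0)}\le\frac{100\Lambda^{20}}\varepsilon\le\Lambda^{25}.\qedhere
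\]
\end{proof}

\subsection{From tests to a separating polynomial}

A good test sees a density of $S$ below $c_\lambda$. The next lemma shows that the vectors $a_v$ cannot account for this.

\begin{lemma}\label{lem:baseline}
Fix $\lambda$, and put $\tau=\Lambda^{-100}$ and $\varepsilon_1=\Lambda^{-M/8}$. For every feasible $\pE$, all $t\notin S$ outside a set with $\sum\Psi_t\le\varepsilon_1n$ satisfy the following.
\begin{enumerate}
\item[(a)] $\E_\mu\bigl[\|x_v-a_v-s_vb_t\|+|\ip{a_v}{b_t}|\bigr]\le\varepsilon_1$.
\item[(b)] $\E_\mu\bigl[(c_\lambda-\ip\xi{a_v})_+(s_v-c_\lambda)\bigr]\ge-\varepsilon_1$ for every $\xi\in\cH$ with $\|\xi\|\le\tau^{-3}$.
\end{enumerate}
\end{lemma}
\begin{proof}
We bound the errors multiplied by $\Psi_t$ and summed over $t$, and then use Markov's inequality. By \eqref{eq:junk}, the vertices with $d_v<\sqrt D$ contribute at most $n\Lambda^{302-M/2}$. For the other vertices, replace $\psi(\hat d_v)$ by $\psi(\bar d_v)\le6w_{vt}$, at a cost of $\negl\cdot n$. Now (a) follows from Lemma~\ref{lem:structure}.

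For (b), let $X_v=\psi(\bar d_v)(s_v-c_\lambda)$. We have $\psi((1-c)d)\ge(1-c)^{\lambda-1}\psi(d)$, so $\E X_v\ge0$ by the choice of $c_\lambda$. It therefore suffices to show that, for all choices of vectors $\xi_t$,
\[
\sum_t\Bigl|\sum_{v\in N(t):\,d_v\ge\sqrt D}(X_v-\E X_v)\,\bigl(c_\lambda-\ip{\xi_t}{a_v}\bigr)_+\Bigr|\le\negl\cdot n .
\]
By Lemma~\ref{lem:tables}, at a further cost of $\negl\cdot n$ we may replace $a_v$ by a table entry, and $\xi_t$ by a vector of $\mathbb R^m$ of norm at most $2\tau^{-3}$.

Fix the table and take the supremum over $\xi_t$ in each term. By symmetrization, Lemma~\ref{lem:contraction} and \eqref{eq:HS}, the sum has expectation at most $L^{O(1)}\sum_t(\sum_vw_{vt}^2)^{1/2}\le\negl\cdot n$. Changing one bit $s_v$ changes it by at most $L^{O(1)}$. McDiarmid's inequality and a union bound over the tables finish the proof.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:raise}]
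Fix $t$ and a test $(\lambda,f)$ with variable $e$. Let $X:\cH\to L^2(\mu)$ map $\xi$ to the function $v\mapsto\ip\xi{x_v}$. Let $\Pi$ project onto the left singular vectors of $X$ with singular value at least $\tau^3$. Define
\[
\zeta=e\cdot\|(I-\Pi)x\|^2_{L^2(\mu)},\qquad m_v=\frac{\pE[\zeta x_v]}{\pE\zeta+\tau},\qquad h_v=(c_\lambda-m_v)_+,\qquad q=\zeta\cdot\E_\mu[h_v(x_v-m_v)].
\]
Both $\|(I-\Pi)x\|^2$ and $1-\|(I-\Pi)x\|^2$ are sums of squares of affine polynomials. Hence $\|\zeta\|\le1$ and $m_v\in[0,1]$. It follows that $m=X\xi$ with $\|\xi\|\le1/\tau$, and that $\pE q=\tau\,\E_\mu[hm]\le\tau$. We also have $|q(s)|\le1$, and $q(s)=0$ if $t\in S$.

Suppose that $t\notin S$ satisfies Lemma~\ref{lem:baseline}, and write $b=b_t$. We need two facts about any function $m'=X\xi$ with $\|\xi\|\le\tau^{-3}$, and about $h'=(c_\lambda-m')_+$. First, $h'(s-m')=h'^2+h'(s-c_\lambda)$, so the lemma gives
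\begin{equation}\label{eq:push}
\E_\mu[h'(s-m')]\ge\E_\mu h'^2-\|\xi\|\,\|b\|-\tau .
\end{equation}
Second, if the test is good, then Cauchy--Schwarz gives
\begin{equation}\label{eq:gain}
\E_\mu[fm']\le\Bigl(c_\lambda-\frac1{2\Lambda}\Bigr)\E_\mu f\quad\Longrightarrow\quad\E_\mu h'^2\ge\Lambda^{-28}.
\end{equation}

\emph{We always have $q(s)\ge-2\tau$.} If $\|b\|\le\tau^2$, this follows from \eqref{eq:push}. Otherwise take $\xi=b/\|b\|^2$. Lemma~\ref{lem:baseline}(a) gives $\|s-X\xi\|^2\le4\varepsilon_1\tau^{-6}$, and $\|(I-\Pi)X\xi\|\le\tau^3\|\xi\|\le\tau$. So $\zeta(s)\le\tau$.

\emph{If the test is good and $\|b\|\le\tau^4$, then $q(s)-\pE q\ge\Lambda^{-57}$.} The first condition of \eqref{eq:good} gives $e(s)=1$. By \eqref{eq:R3}, $m$ satisfies the premise of \eqref{eq:gain}. So \eqref{eq:push} gives $\E_\mu[h(s-m)]\ge\Lambda^{-28}-2\tau$.

It remains to bound $\zeta(s)=\|s-m'\|^2$ from below, where $m'=\Pi s$. This function has the form $X\xi$ with $\|\xi\|\le\tau^{-3}$. If $\|s-m'\|\le\Lambda^{-14}$, then \eqref{eq:good} implies the premise of \eqref{eq:gain}, so $\|h'\|\ge\Lambda^{-14}$. In that case \eqref{eq:push} gives $\|s-m'\|\ge\|h'\|-2\tau/\|h'\|\ge\Lambda^{-14}/2$. Thus $\zeta(s)\ge\Lambda^{-28}/4$ in either case, which proves the claim.

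Let $Q_B$ be the sum, over all $t$ and all tests, of $\Lambda^{85}\Psi_t(q-\pE q)$ times the multiplier of the test. Clearly $\pE Q_B=0$. The negative terms of $Q_B(s)$ total $O(\sum_\lambda\Lambda^{86}(\tau+\varepsilon_1)n)=O(\varepsilon n)$. Choose $B'$ so that $L^{-B'}\le\Lambda_*^{-800}/4$.

Call $t\notin S$ \emph{productive} if $\|b_t\|\le\Lambda_*^{-400}$ and $t$ satisfies the conclusions of Lemmas~\ref{lem:tests} and~\ref{lem:baseline} for the same $\lambda$. Such a vertex contributes at least $\Lambda^{85-57-25-2}\pi_t\ge8\pi_t$.

Take a matching attaining $\nu_B$. Let each of its endpoints $u$ send $1/d_u$ to every vertex of $N(u)\setminus S$. By typicality the total sent is at least $\nu_B/4-\negl\cdot n$, and $t$ receives at most $2\pi_t$. The non-rich vertices receive at most $\varepsilon n$ in total. Those with $\|b_t\|>\Lambda_*^{-400}$ receive $\negl\cdot n$, by Lemma~\ref{lem:structure}(b). The remaining unproductive vertices have weight $O(\varepsilon n)$; for the exceptions to Lemma~\ref{lem:baseline}, use $\pi_t\le\Lambda^{25}\Psi_t$. So the productive vertices have weight at least $\nu_B/8-O(\varepsilon n)$, and $Q_B(s)\ge\nu_B-O(\varepsilon n)$.
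\end{proof}

\section{Application to \textsc{clique}}\label{sec:clique}

At each scale $D\ge D_0$ we fix the following powers of $L$, in this order:
\[
\kappa=L^{-B'(3)},\quad\omega=\kappa^2/L,\quad\Delta=L^2/\omega,\quad L^B\ge\Delta L^3,\quad\kappa'=L^{-B'(B)},\quad\eta\le\min\bigl(\kappa'/3,\ \kappa\omega^2/L^3\bigr).
\]
The relaxation includes the tests for both exponents $3$ and $B$. Put $K=\lceil10^4/c\rceil$.

\subsection{Two easy cases}

Suppose that at least $cn/100$ vertices of $V$ have $\hat d_v<D_0$. By Chernoff's bound we may assume that half of these have degree at most $100D_0$ in $H$. The greedy algorithm then finds an independent set of size $\Omega(cn/D_0)$.

Next, order $V$ by nondecreasing $\hat d_v$, and let $q_0=\lceil100/c\rceil$. In this order, each vertex \emph{picks} an earlier visible neighbor in $V$ that has so far been picked fewer than $q_0$ times, if there is one. The vertices that pick nothing and are picked fewer than $q_0$ times form an independent set. If it has size at least $cn/100$, we are done.

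Assume that neither case occurs. Let $R_0$ be the set of $v\in V$ that have $\hat d_v\ge D_0$ and have picked a vertex. We may assume $|S\cap V|\ge cn/3$, and then $|S\cap R_0|\ge0.3\,cn$. Define
\begin{align*}
Y_D&=\{v\in R_0:D\le\hat d_v<D^2,\ \|b_v\|^2<\kappa\},\\
Y'_D&=\{v\in R_0:D\le\hat d_v<D^2,\ \|b_v\|^2<\kappa'\}.
\end{align*}
The edges joining vertices to their picks form a graph of maximum degree at most $q_0+1$. For all but $\negl\cdot n$ vertices of these two sets, the pick $p$ has $d_p\le D^3$. Extracting a matching greedily gives
\begin{equation}\label{eq:Y}
|Y_D|\le L\nu_3+\negl\cdot n,\qquad|Y_D'|\le L\nu_B+\negl\cdot n .
\end{equation}

\subsection{Rounding or cutting}

In Algorithm~\ref{alg:round}, $N_R(U)$ is the set of visible neighbors of $U$ in $R$.

\begin{algorithm}[h]
\caption{\textsc{Round}$(\pE)$}\label{alg:round}
\begin{algorithmic}[1]
\State compute the labels at every scale; $R\gets R_0$; $I\gets\emptyset$
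\For{each scale $D\ge D_0$, in increasing order}
\For{$\lceil20/\omega\rceil$ trials}
\State draw a standard Gaussian $g\in\cH$, and a companion $v'$ for each $v\in R$
\State $A\gets\{v\in R:v'\text{ has a label $\beta$ with }\ip\beta{x_v}\ge\sqrt\kappa/2\text{ and }|\ip g\beta|\le\omega\}$
\State record a maximal matching of $\hat H[A]$; let $A'\subseteq A$ be the unmatched vertices
\State choose $U\subseteq A'$ maximizing $K|U|-|N_R(U)|$
\State give each vertex of $A'\setminus U$ its own $K$ visible neighbors in $R$, and record these edges\label{line:hall}
\State $I\gets I\cup U$; $R\gets R\setminus(U\cup N_R(U))$
\EndFor
\State delete from $R$ the vertices with $\hat d_v<D^2$
\EndFor
\State \Return $I$
\end{algorithmic}
\end{algorithm}

The set $U$ is found by a minimum cut computation. By its optimality, every $U'\subseteq A'\setminus U$ has at least $K|U'|$ neighbors in $R$. So Hall's theorem makes line~\ref{line:hall} possible. The output $I$ is independent. Since $|N_R(U)|\le K|U|$, the trials remove at most $(K+1)|I|$ vertices from $R$.

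We count recorded edges with multiplicity. A recorded edge $uv$ has \emph{scale} $D$ if $D\le\min(\hat d_u,\hat d_v)<D^2$. Such an edge is recorded during the stage $D$ or earlier. So each vertex lies in at most $\Delta$ recorded edges of scale $D$.

For a visible edge $uv$ and a label $\beta$ of $u$, define
\[
q_{u,\beta,v}=\operatorname{sign}\bigl(\ip\beta{1-x_v}\bigr)\cdot\beta\cdot\bigl(\ip\beta1\,x_v-\ip\beta{x_v}\bigr).
\]
This polynomial has pseudo-expectation zero. Let $T_D$ be the sum of $q_{u,\beta,v}$ over the following triples, using the labels of scale $D$.
\begin{enumerate}
\item[(i)] Every recorded edge $uv$ of scale $D$, in both orientations, with every label $\beta$ of $u$.
\item[(ii)] Triples chosen greedily. Each pair $(u,\beta)$ in turn chooses, if it can, one visible neighbor $v\in V$ such that
\[
D/4\le\min(\hat d_u,\hat d_v)\le D^3,\qquad|\ip\beta{x_v}|\ge\eta/2,\qquad|\ip\beta{1-x_v}|\ge\eta/2,
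\]
and $v$ has so far been chosen fewer than $\Delta L^5/\eta^2$ times.
\end{enumerate}
Each vertex lies in $L^{O(1)}$ triples, and at most $n/(\Delta L^3)$ vertices reach the limit in (ii). Finally, put
\[
Q=\sum_{D\ge D_0}\Bigl(L\,Q_3+2L\Delta\,Q_B+\frac{2L\Delta}\eta\,T_D\Bigr),
\]
where each term is taken at scale $D$. Then $\pE Q=0$.

A recorded edge $uv$ of scale $D$, with $v\in S$ and hence $u\notin S$, is \emph{near} if it lies in $E_D$ and $\|b_u-b_v\|^2<3\eta$. Otherwise it is \emph{far}.

\begin{lemma}\label{lem:far}
The expected number of far edges of scale $D$ is at most
\[
2L\Delta\,Q_B(s)+\frac{2L\Delta}\eta\,\E\,T_D(s)+O(n/L).
\]
\end{lemma}
\begin{proof}
Let $X$ consist of the vertices with $d_v\ge D/4$ that are atypical, or are exceptional in Lemma~\ref{lem:structure}(a), Corollary~\ref{cor:sound} or Lemma~\ref{lem:labels}. Then $\E|X|\le\negl\cdot n$. The triples meeting $X$ contribute at most $L^{O(1)}|X|$ to $T_D(s)$ in absolute value. All other triples lie on edges of $E_D^+$.

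Consider one of these other triples. Its value at $s$ is negligible unless $u\notin S$ and $\beta$ is the true label of $u$. In that case, Corollary~\ref{cor:sound} gives
\begin{equation}\label{eq:true}
\ip\beta{x_v}\approx s_v\frac{\ip{b_u}{b_v}}{\|b_u\|},\qquad\ip\beta1\approx\|b_u\|.
\end{equation}
So the value is still negligible if $v\notin S$. If $v\in S$, the value is $\beta(s)\,|\ip\beta{1-x_v}|\ge|\ip\beta{1-x_v}|/2$. Let $Z$ be the sum of $|\ip\beta{1-x_v}|$ over the triples of this last kind. We have shown that $\E Z\le2\,\E T_D(s)+\negl\cdot n$.

At most $\Delta|X|$ far edges meet $X$. The others lie in $E_D$, and we divide them into three classes.

\emph{Edges with $\|b_u\|^2<\kappa'$.} Either $u\in Y'_D$, or $\hat d_v<D^2$. In the second case the edge is of the kind counted by $\nu_B$. By \eqref{eq:Y}, this class has at most $\Delta(2\nu_B+|Y_D'|)\le2L\Delta\nu_B+\negl\cdot n$ edges.

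\emph{Edges with $\|b_u\|^2\ge\kappa'$ and $\bigl|\|b_u\|^2-\ip{b_u}{b_v}\bigr|\ge\eta$.} By \eqref{eq:true}, each contributes at least $\eta/2$ to $Z$ through a triple of type (i). So there are at most $2Z/\eta$ of them.

\emph{The remaining edges.} These satisfy $\ip{b_u}{b_v}\ge\kappa'-\eta\ge2\eta$ and $\|b_v\|^2-\ip{b_u}{b_v}\ge2\eta$. For an ordered edge $(p,p')$, take
\[
\ell_1=\ip{b_p}{b_{p'}},\qquad\ell_2=\|b_p\|^2-\ip{b_p}{b_{p'}}.
\]
Then $(v,u)$ is $2\eta$-marked. So this class has at most $2\Delta\nu'$ edges, where $\nu'$ is the matching number of the $2\eta$-marked edges of $E_D$. Lemma~\ref{lem:matching} gives a matching of $c\nu'/9-\negl\cdot n$ edges $(p,p')$ that are $\frac32\eta$-marked and have the opposite pattern, namely $p\notin S$ and $p'\in S$.

Take such an edge avoiding $X$. It has $\|b_p\|\ge\eta$, so $p$ has a true label $\beta$. By \eqref{eq:true}, $p'$ satisfies the displayed conditions of (ii) for $(p,\beta)$. Hence either $p'$ reached its limit, or $(p,\beta)$ chose some vertex. If the chosen vertex is outside $X$, then \eqref{eq:true} shows that it is planted, and the triple contributes at least $\eta/2$ to $Z$. Therefore
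\[
\frac{c\nu'}9\le\frac{2Z}\eta+\frac n{\Delta L^3}+L^{O(1)}|X|+\negl\cdot n .
\]
In expectation, the three classes total at most $2L\Delta\nu_B+(L\Delta/\eta)\E Z+O(n/L)$. Now apply Proposition~\ref{prop:raise}.
\end{proof}

\begin{lemma}\label{lem:round}
For every feasible $\pE$, we have $\E\bigl[Q(s)+(K+2)|I|\bigr]\ge cn/4$. The expectation is over the randomness of \textsc{Round}.
\end{lemma}
\begin{proof}
At scale $D$, let $\kappa^-$ be the value of $\kappa$ at scale $\sqrt D$, with $\kappa^-=\infty$ for $D=D_0$. The \emph{shell} of $D$ consists of the $v\in V\cap S$ with $\kappa\le\|b_v\|^2<\kappa^-$. A vertex of this shell is \emph{left over} if it is still in $R$ after the trials of stage $D$. Every vertex of $S\cap R_0$ is removed in a trial, lies in some $Y_D$, or is left over. So
\begin{equation}\label{eq:account}
0.3\,cn\le(K+1)|I|+\sum_D|Y_D|+\#\{\text{left-over vertices}\}.
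\end{equation}

In a trial of stage $D$, a vertex $v$ of the shell is a \emph{hit} if $v\in A$ and $|\ip g{\bar b_v}|\le2\omega$. If $\beta\approx\bar b_v$ and $v$ is not exceptional, then $\ip\beta{x_v}\approx\|b_v\|\ge\sqrt\kappa$. So Corollary~\ref{cor:companion} shows that each shell vertex of $R$, with an expected $\negl\cdot n$ exceptions, is a hit with probability at least $\omega/20$. There are at least $20/\omega$ trials, and $R$ only shrinks. The expected number of left-over vertices is therefore at most the expected number of hits, plus $\sum_D\negl\cdot n$.

Every hit joins $I$, lies on a recorded matching edge, or receives $K$ edges in line~\ref{line:hall}. To count the near edges among these, define for each trial
\[
J=\{u\in V:\kappa/2\le\|b_u\|^2<2\kappa^-,\ |\ip g{\bar b_u}|\le3\omega\}.
\]
Let $uv$ be a near edge recorded at a hit $v$. It has some scale $\tilde D\ge D$; write $\tilde L=\tilde D^\delta$. By the choice of $\eta$ at that scale, $u$ satisfies the norm condition of $J$, and $\|\bar b_u-\bar b_v\|\le\omega/\tilde L$. Hence $u\in J$, unless $|\ip g{\bar b_u-\bar b_v}|>\omega$. For a fixed edge and trial this exception has probability at most $2e^{-\tilde L^2/2}$. As $|E_{\tilde D}|\le n\tilde D^5$, the expected number of exceptions of scale $\tilde D$ is $O(n/\tilde L)$.

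In line~\ref{line:hall}, each vertex of $J$ is used at most once per trial. Each $u$ satisfies the norm condition for at most two scales. At each of them it lies in $J$ in at most $2.4\,\omega\lceil20/\omega\rceil\le51$ trials in expectation. So near edges from line~\ref{line:hall} account for an expected number of at most $102n/K\le0.011\,cn$ hits.

A near matching edge requires a vertex $u\in(J\cap A)\setminus S$. Unless $u$ is exceptional in Lemma~\ref{lem:structure}(a), we have $\ip{x_u}{\bar b_u}\approx0$. Then any label with $\ip\beta{x_u}\ge\sqrt\kappa/2$ has a component of length at least $\sqrt\kappa/3$ orthogonal to $\bar b_u$. By Bessel's inequality, the companion of $u$ has at most $4/\kappa$ such labels. So $u\in J\cap A$ with probability $O(\omega^2\kappa^{-3/2})$. Over the whole stage, this accounts for $O(n\omega\kappa^{-3/2})=O(n/L)$ hits in expectation.

Altogether, the expected number of left-over vertices is at most
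\[
\E|I|+\E\,\#\{\text{far edges}\}+0.011\,cn+\sum_DO(n/L).
\]
Substitute this in \eqref{eq:account}. Bound the far edges by Lemma~\ref{lem:far}, and $|Y_D|$ by \eqref{eq:Y} and Proposition~\ref{prop:raise}. Since $\sum_DO(n/L)\le cn/100$ for large $C_0$, the lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Suppose first that neither easy case occurs. Identify a pseudo-expectation with its vector of multilinear moments. The feasible ones form a convex set of diameter $n^{O(1)}$, described by a semidefinite program of polynomial size. By Lemma~\ref{lem:feasible}, this set contains the evaluation at $s$.

Start from any feasible $\pE_1$. In round $r$, run \textsc{Round} on $\pE_r$, and obtain $I_r$ and the polynomial $Q^{(r)}$. Its coefficients are bounded by $n^{O(1)}$. Move $\pE_r$ in the direction of the coefficient vector of $Q^{(r)}$, and project back to the feasible set to get $\pE_{r+1}$. We have $\pE_rQ^{(r)}=0$. So Lemma~\ref{lem:ogd} shows that, after a polynomial number $T$ of rounds,
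\[
\frac1T\sum_{r\le T}Q^{(r)}(s)\le\frac{cn}{20}.
\]
Averaging Lemma~\ref{lem:round} over the rounds gives $\E\max_r|I_r|\ge cn/(5(K+2))\ge c^2n/10^5$. The output never exceeds $n$, so a run reaches half of this bound with probability $\Omega(c^2)$. Repeating the run $n$ times reaches it with probability $1-e^{-\Omega(c^2n)}$.

The two easy cases give independent sets of sizes $\Omega(cn/D_0)$ and $cn/100$, where $D_0=(2/c)^{O(1)}$. This proves the first claim. If every vertex of $G$ has at least $(2/c)^C$ non-neighbors, with $C$ large, then $\Pr[\hat d_v<D_0]\le e^{-D_0}$ for each $v$. The first easy case then occurs with negligible probability, and the output has size $\Omega(c^2n)$.
\end{proof}

{\footnotesize
\begin{thebibliography}{BHSV25}
\bibitem[ABD25]{ABD} F. Agrimonti, M. Bressan, T. d'Orsi. On finding randomly planted cliques in arbitrary graphs. APPROX/RANDOM 2025.
\bibitem[AK97]{AK97} N. Alon, N. Kahale. A spectral technique for coloring random 3-colorable graphs. SIAM J. Comput., 1997.
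\bibitem[AK98]{AK98} N. Alon, N. Kahale. Approximating the independence number via the $\vartheta$-function. Math. Program., 1998.
\bibitem[AKS98]{AKS} N. Alon, M. Krivelevich, B. Sudakov. Finding a large hidden clique in a random graph. Random Structures Algorithms, 1998.
\bibitem[BH92]{BH} R. Boppana, M. Halld\'orsson. Approximating maximum independent sets by excluding subgraphs. BIT, 1992.
\bibitem[BHK25]{BHK} M. Bafna, J.-T. Hsieh, P. Kothari. Rounding large independent sets on expanders. STOC 2025.
\bibitem[BHSV25]{BHSV} R.-D. Buhai, Y. Hua, D. Steurer, A. V\'ari-Kakas. Finding colorings in one-sided expanders. arXiv:2508.02825.
\bibitem[BKS23]{BKS} R.-D. Buhai, P. Kothari, D. Steurer. Algorithms approaching the threshold for semi-random planted clique. STOC 2023.
\bibitem[BLM13]{BLM} S. Boucheron, G. Lugosi, P. Massart. \emph{Concentration Inequalities}. Oxford University Press, 2013.
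\bibitem[CMM06]{CMM} M. Charikar, K. Makarychev, Y. Makarychev. Near-optimal algorithms for unique games. STOC 2006.
\bibitem[DF16]{DF} R. David, U. Feige. On the effect of randomness on planted 3-coloring models. STOC 2016.
\bibitem[Fei21]{Fei} U. Feige. Introduction to semirandom models. In \emph{Beyond the Worst-Case Analysis of Algorithms}, Cambridge University Press, 2021.
\bibitem[FK01]{FK} U. Feige, J. Kilian. Heuristics for semirandom graph problems. J. Comput. System Sci., 2001.
\bibitem[FO08]{FO} U. Feige, E. Ofek. Finding a maximum independent set in a sparse random graph. SIAM J. Discrete Math., 2008.
\bibitem[GVX14]{GVX} N. Goyal, S. Vempala, Y. Xiao. Fourier PCA and robust tensor decomposition. STOC 2014.
\bibitem[H{\aa}s99]{Has} J. H{\aa}stad. Clique is hard to approximate within $n^{1-\varepsilon}$. Acta Math., 1999.
\bibitem[HKRR18]{HKRR} \'U. H\'ebert-Johnson, M. Kim, O. Reingold, G. Rothblum. Multicalibration: calibration for the (computationally-identifiable) masses. ICML 2018.
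\bibitem[KKK19]{KKK} S. Karmalkar, A. Klivans, P. Kothari. List-decodable linear regression. NeurIPS 2019.
\bibitem[KMS17]{KMS17} S. Khot, D. Minzer, M. Safra. On independent sets, 2-to-2 games, and Grassmann graphs. STOC 2017.
\bibitem[KMS18]{KMS18} S. Khot, D. Minzer, M. Safra. Pseudorandom sets in Grassmann graph have near-perfect expansion. FOCS 2018.
\bibitem[KR08]{KR} S. Khot, O. Regev. Vertex cover might be hard to approximate to within $2-\varepsilon$. J. Comput. System Sci., 2008.
\bibitem[Ku\v c95]{Kuc} L. Ku\v cera. Expected complexity of graph partitioning problems. Discrete Appl. Math., 1995.
\bibitem[Mau16]{Mau} A. Maurer. A vector-contraction inequality for Rademacher complexities. arXiv:1605.00251.
\bibitem[RY20]{RY} P. Raghavendra, M. Yau. List decodable learning via sum of squares. SODA 2020.
\bibitem[Zin03]{Zin} M. Zinkevich. Online convex programming and generalized infinitesimal gradient ascent. ICML 2003.
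\bibitem[Zuc07]{Zuc} D. Zuckerman. Linear degree extractors and the inapproximability of max clique and chromatic number. Theory Comput., 2007.
\end{thebibliography}}

\appendix
\section{Concentration and regret inequalities}

Let $Z$ be a function of independent bits, and suppose that changing the $i$th bit changes $Z$ by at most $\Delta_i$. The Efron--Stein inequality gives $\mathrm{Var}\,Z\le\sum_i\Delta_i^2$. McDiarmid's inequality gives $\Pr[Z\ge\E Z+z]\le\exp(-2z^2/\sum_i\Delta_i^2)$. Symmetrization is the bound $\E\sup_f\sum_i(s_i-c)f_i\le2\,\E\sup_f\sum_i\epsilon_if_i$, where the $\epsilon_i$ are independent uniform signs. See \cite{BLM} for all three.

\begin{lemma}[{\cite{Mau}}]\label{lem:contraction}
Let $\mathcal F$ be a bounded set of tuples $(f_1,\dots,f_n)$ of vectors in $\mathbb R^k$, and let $h_1,\dots,h_n:\mathbb R^k\to\mathbb R$ be $A$-Lipschitz. With independent uniform signs $\epsilon_i$ and $\epsilon_{il}$,
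\[
\E\sup_{f\in\mathcal F}\sum_i\epsilon_ih_i(f_i)\le\sqrt2\,A\;\E\sup_{f\in\mathcal F}\sum_{i,l}\epsilon_{il}f_{il}.
\]
\end{lemma}

\begin{lemma}[{\cite{Zin}}]\label{lem:ogd}
Let $\mathcal K$ be a closed convex set of diameter at most $R$. Let $g_1,\dots,g_T$ be vectors of norm at most $A$, possibly chosen adaptively. Let $z_1\in\mathcal K$, and let $z_{r+1}$ be the Euclidean projection of $z_r+Rg_r/(A\sqrt T)$ onto $\mathcal K$. Then $\sum_{r\le T}\ip{g_r}{z-z_r}\le RA\sqrt T$ for every $z\in\mathcal K$.
\end{lemma}

\end{document}
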